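\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rot}{rot}

\title{Middle levels Gray codes in constant time via shortest chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A middle levels Gray code runs cyclically through the bitstrings of length $2n+1$ with $n$ or $n+1$ many 1s, changing one bit at a time.
M\"utze and Nummenpalo showed that, from any starting point, $\ell$ consecutive strings of such a code can be generated in time $\cO(\ell+n)$ and space $\cO(n)$.
We give a short self-contained proof of their theorem.
It is based on the sequence of chord lengths of a non-crossing chord diagram.
This sequence gives the positions to be flipped by a closed formula, and comparing it with its own cyclic shifts tells us where to join cycles.
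\end{abstract}

\maketitle

\section{Introduction}

A Gray code lists a class of combinatorial objects so that consecutive objects differ very little.
The best one can ask of an algorithm for such a listing is that it keeps the current object in memory and updates it in constant time per step.
We consider this task for the \emph{middle levels graph} $G_n$.
Its vertices are the bitstrings of length $2n+1$ whose \emph{weight}, the number of 1s, is $n$ or $n+1$, and two of them are adjacent if they differ in one position.
A \emph{middle levels Gray code} is a Hamilton cycle of $G_n$.
Its existence was conjectured by Havel~\cite{Hav} and by Buck and Wiedemann~\cite{BW}, and proved by M\"utze.

\begin{theorem}[\cite{M16}]\label{thm:exist}
The graph $G_n$ is Hamiltonian for every $n\ge1$.
\end{theorem}

Gregor, M\"utze and Nummenpalo~\cite{GMN} found a much shorter proof, which M\"utze~\cite{M24} later condensed into a `book proof'.
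On the algorithmic side, M\"utze and Nummenpalo first achieved average time $\cO(n)$ per vertex~\cite{MN18}, and then the following optimal bounds.

\begin{theorem}[\cite{MN20}]\label{thm:algo}
There are directed Hamilton cycles $C_n$ of $G_n$, $n\ge1$, and an algorithm which, given any vertex $a$ of $G_n$ and any $\ell\ge1$, generates the $\ell$ vertices that follow $a$ on $C_n$ in time $\cO(\ell+n)$ and space $\cO(n)$.
\end{theorem}

As in~\cite{MN20}, arithmetic operations and array accesses have unit cost, and the current vertex is updated in place.
The algorithm of~\cite{MN20} has many components, and its analysis relies on two propositions from~\cite{GMN}.
Merino, Mi\v{c}ka and M\"utze~\cite{MMM} asked for an algorithm that is simple as well as efficient.

\subsection{Our results}

We give a simpler proof of Theorem~\ref{thm:algo}, with a simpler algorithm.
No earlier result on $G_n$ is assumed, so Theorem~\ref{thm:exist} is proved along the way.
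Our cycle $C_n$ depends only on $n$, but it need not be the cycle of~\cite{MN20}.

\subsection{Ingredients}

We start from the same disjoint cycles as~\cite{GMN,MN20,M24}, formed by two of the matchings of Kierstead and Trotter~\cite{KT}, and we join them by the same local change.
We describe the cycles by cyclic shifts of Dyck words, following~\cite{MMM,M24}.
The triple notation of Section~\ref{sec:prelim} comes from~\cite{M24}, where it is credited to Merino.

The book proof shows that enough joins are available, but it does not say which ones to use.
An algorithm must decide this from the current vertex in linear time.
In~\cite{MN20} the cycles are identified with plane trees, and the decision involves finding the one or two centers of a tree, rooting it canonically with Booth's algorithm, and searching for a suitable leaf.
Thin leaves and dumbbells have separate rules, and correctness is proved with a three-part potential.

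Our main contribution is to replace all this by a single rule: \emph{shorten a shortest chord of length greater than~$1$, breaking ties lexicographically.}
Such a chord always admits a join, and the join lowers the total chord length by~2.
To apply the rule, we only test whether one integer sequence is least among its cyclic shifts.
The same sequence yields a closed formula in place of the recursively defined flip sequences of~\cite{MN20}.
We also need no splitting of $G_n$ into halves and no lemma on the interaction of different joins, and the starting vertex is located without the four-case decomposition used there.

Several of our tools are borrowed.
Encoding a chord diagram by the offsets between matched points is standard, see~\cite{Saw}.
Joining cycles at lexicographically least shifts is a classical way to construct de Bruijn sequences, see~\cite{Fre,SWW}, and our test uses the skipping idea of the string algorithms in~\cite{Shi,Duv}.
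Finally, the total chord length is an affine function of the sum of distances from a centroid of the associated plane tree, which is the potential used in~\cite{MMM,GMM}.
We use neither trees nor centroids.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:algo} describes the algorithm.
Section~\ref{sec:correct} shows that it follows a Hamilton cycle, and Section~\ref{sec:time} establishes the time and space bounds.

\section{Preliminaries}\label{sec:prelim}

\textit{Dyck words.}
Let $D_n$ be the set of bitstrings of length $2n$ and weight $n$ in which no prefix has more 0s than 1s, and let $D:=\bigcup_{n\ge0}D_n$.
From now on $n\ge1$.
Every $x\in D_n$ has a unique factorization $x=1u0v$ with $u,v\in D$, and we put $\rot(x):=u1v0$.

\smallskip
\textit{Chords.}
Place the positions $1,\dots,2n$ of $x\in D_n$ clockwise on a circle.
Read 1s and 0s as opening and closing brackets, and connect each matching pair by a \emph{chord}.
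The chords do not cross.
They determine $x$, which has a 1 at the smaller end of each chord and a 0 at the larger end.
Comparing $1u0v$ with $u1v0$ shows that $\rot$ subtracts 1, modulo $2n$, from both ends of every chord.
In particular, $\rot$ is a permutation of $D_n$.
We call its orbits \emph{classes}.

Let $d_i=d_i(x)\in\{1,\dots,2n-1\}$ be the clockwise distance from $i$ to the other end of its chord, where the index $i$ is taken modulo $2n$.
The sequence $d(x):=(d_1,\dots,d_{2n})$ is the \emph{code} of $x$.
For example, $d(110010)=(3,1,5,3,1,5)$.
The code determines $x$, and
\begin{equation}\label{eq:shift}
d_i(\rot(x))=d_{i+1}(x).
\end{equation}
So the codes of the words in a class are exactly the cyclic shifts of one sequence.
The entries at the two ends of a chord add up to $2n$, and the smaller of them is the \emph{length} of the chord.
The sum $\lambda(x)$ of all chord lengths depends only on the class of $x$.

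\smallskip
\textit{The vertices of $G_n$.}
Positions in a vertex of $G_n$ are taken modulo $2n+1$, with representatives $1,\dots,2n+1$.
For $x\in D_n$, $c\in\{0,1\}$ and a position $s$, let $\langle x,c,s\rangle$ be the vertex that has the bit $c$ at position $s$ and the word $x$ at positions $s+1,\dots,s+2n$.
Thus $\langle x,0,0\rangle=\langle x,0,2n+1\rangle=x0$.

\emph{Every vertex $a$ has exactly one representation $\langle x,c,s\rangle$ with $1\le s\le 2n+1$.}
This is the classical cycle lemma, and we recall its proof.
Suppose that $a$ has weight $n$, which forces $c=0$.
Let $h(j)$ be the number of 1s minus the number of 0s among its first $j$ bits, so $h(2n+1)=-1$.
The $2n$ bits that cyclically follow position $s$ form a Dyck word if and only if $h(j)\ge h(s)$ for all $j>s$ and $h(j)-1\ge h(s)$ for all $j<s$.
This says that $s$ is the first position at which $h$ attains its minimum.
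Weight $n+1$ reduces to weight $n$ by reversing and complementing $a$, an operation that maps Dyck words to Dyck words.

\section{The algorithm}\label{sec:algo}

We cover $G_n$ by walks of length $4n+2$, one for each Dyck word.
Then we let certain pairs of walks exchange their starting vertices.
We say that a walk \emph{visits} the vertices at which its steps arrive, so leaving the starting vertex does not count as a visit.

\subsection{Computing walks in $G_n$}\label{sec:walks}

Let $x=1u0v\in D_n$ with $u,v\in D$, so $d_1(x)=|u|+1$.
Read cyclically from position $s$, the vertex $\langle x,0,s-1\rangle$ is $1u0v0$.
Flipping position $s+d_1(x)$ turns this into $1u1v0$, and then flipping position $s$ gives $0u1v0$.
With the flipped positions written above the arrows, this means
\[
\langle x,0,s-1\rangle\xrightarrow{\;s+d_1(x)\;}\langle\rot(x),1,s\rangle\xrightarrow{\;s\;}\langle\rot(x),0,s\rangle .
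\]
Let $P(x)$ be the walk that starts at $x0$ and makes such a double step for $s=1,\dots,2n+1$ in turn.
By~\eqref{eq:shift}, it flips the positions
\begin{equation}\label{eq:sigma}
\sigma(x):=(1+d_1,\,1,\;\;2+d_2,\,2,\;\;\dots,\;\;2n+1+d_{2n+1},\,2n+1),
\end{equation}
where $d_i=d_i(x)$ and all entries are reduced modulo $2n+1$.
As $\rot^{2n}$ is the identity, $P(x)$ ends at $\rot(x)0$.
Its step number $2s-c$ visits $\langle\rot^s(x),c,s\rangle$.
By the cycle lemma, the walks $P(x)$, $x\in D_n$, therefore together visit every vertex exactly once:
\begin{equation}\label{eq:locate}
\langle y,c,s\rangle\text{ is visited in step }2s-c\text{ of }P(\rot^{-s}(y))\qquad(1\le s\le 2n+1).
\end{equation}

\subsection{Selected words}\label{sec:selected}

Order the possible entries of a code as usual, except that 1 comes last:
\[
2\prec3\prec\dots\prec2n-1\prec1 .
\]
We call $x\in D_n$ \emph{selected} if $1<d_1<2n-1$ and $d(x)$ is lexicographically least among its cyclic shifts with respect to $\prec$.

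Let $x$ be selected.
Then $d_1$ is the smallest entry of $d(x)$ other than~1.
Put $b:=1+d_1>2$.
The chord at position~2 does not cross the chord $\{1,b\}$, so $d_2<d_1$, and hence $d_2=1$.
It follows that
\[
x=110u0v\quad\text{with }u,v\in D\text{ and }b=|u|+4 .
\]
We call $y:=101u0v\in D_n$ the \emph{partner} of $x$.
It arises from $x$ by exchanging the second and third bits.
Distinct selected words have distinct partners, and a partner is never selected because it begins with $10$.
So there is an involution $\varphi$ of $D_n$ that exchanges every selected word with its partner and fixes all other words.

For $x$ and $y$ as above we have $d(x)=(b-1,1,2n-1,\dots)$ and $d(y)=(1,\dots)$.
Their flip sequences therefore begin as shown on the left, and we modify them as shown on the right, keeping all later entries:
\begin{equation}\label{eq:modify}
\begin{aligned}
\sigma(x)&=(b,1,3,2,1,3,\dots), &\qquad \sigma'(x)&:=(b,1,2,3,1,2,\dots),\\
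\sigma(y)&=(2,\dots), & \sigma'(y)&:=(3,\dots).
\end{aligned}
\end{equation}
For words $z$ fixed by $\varphi$ we put $\sigma'(z):=\sigma(z)$.
For every $z\in D_n$, let $P'(z)$ be the walk that starts at $\varphi(z)0$ and flips the positions in $\sigma'(z)$.

\subsection{The Hamilton cycle algorithm}

The algorithm follows the walks $P'(x)$, moving from $x$ to $\varphi(\rot(x))$ after each of them.
The variable $k$ is the number of steps of the current walk that are skipped because they precede the first output.

\begin{quote}
\textbf{Algorithm H.} The input is $n\ge1$, a vertex $a$ of $G_n$, and $\ell\ge1$.
\begin{enumerate}
\item[H1.] Write $a=\langle y,c,s\rangle$ with $1\le s\le2n+1$. Set $x:=\rot^{-s}(y)$ and $k:=2s-c$.
\item[H2.] If $x$ is selected and $k\le5$, set $k:=6-k$.
\item[H3.] Compute $(f_1,\dots,f_{4n+2}):=\sigma'(x)$.
\item[H4.] For $j=k+1,\dots,4n+2$, flip bit $f_j$ of $a$ and report $a$. Stop as soon as $\ell$ vertices have been reported in total.
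\item[H5.] Set $x:=\varphi(\rot(x))$ and $k:=0$, and go to H3.
\end{enumerate}
\end{quote}

Table~\ref{tab:example} shows the resulting cycle for $n=3$.

\begin{table}[ht]
\caption{The five walks that form $C_3$, in cyclic order. The only selected word is $110010$, and its partner is $101010$. Modified flips are underlined.}\label{tab:example}
\begin{tabular}{|c|c|c|c|}
\hline
$x$ & $d(x)$ & start $\varphi(x)0$ & $\sigma'(x)$\\ \hline
111000 & $(5,3,1,5,3,1)$ & 1110000 & $(6,1,5,2,4,3,2,4,1,5,7,6,5,7)$\\
101010 & $(1,5,1,5,1,5)$ & 1100100 & $(\underline{3},1,7,2,4,3,2,4,6,5,4,6,1,7)$\\
110100 & $(5,1,5,1,5,1)$ & 1101000 & $(6,1,3,2,1,3,5,4,3,5,7,6,5,7)$\\
110010 & $(3,1,5,3,1,5)$ & 1010100 & $(4,1,\underline{2,3,1,2},7,4,6,5,4,6,3,7)$\\
101100 & $(1,5,3,1,5,3)$ & 1011000 & $(2,1,7,2,6,3,5,4,3,5,2,6,1,7)$\\ \hline
\end{tabular}
\end{table}

\section{Correctness of the algorithm}\label{sec:correct}

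We first check that the modification~\eqref{eq:modify} changes neither the set of vertices visited by a walk nor its last vertex.

\begin{lemma}\label{lem:walks}
For every $z\in D_n$, the walks $P'(z)$ and $P(z)$ visit the same vertices in the same order, except that the first five are visited in reverse order if $z$ is selected.
\end{lemma}

\begin{proof}
If $\varphi(z)=z$, the two walks are equal.
Otherwise $z$ is a selected word $x=110u0v$ or its partner $y=101u0v$.
Recording only the bits at positions $1,2,3$ and $b=|u|+4$, the walks begin as follows:
\begin{align*}
P(x)&:\quad 1100\xrightarrow{b}1101\xrightarrow{1}0101\xrightarrow{3}0111\xrightarrow{2}0011\xrightarrow{1}1011\xrightarrow{3}1001,\\
P'(x)&:\quad 1010\xrightarrow{b}1011\xrightarrow{1}0011\xrightarrow{2}0111\xrightarrow{3}0101\xrightarrow{1}1101\xrightarrow{2}1001,\\
P(y)&:\quad 1010\xrightarrow{2}1110,\\
P'(y)&:\quad 1100\xrightarrow{3}1110.
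\end{align*}
The unrecorded bits are the same in all these vertices, and the later flips were not modified.
\end{proof}

The next lemma shows that step H5 runs through all Dyck words.

\begin{lemma}\label{lem:cyclic}
The permutation $\varphi\circ\rot$ of $D_n$ has a single orbit.
\end{lemma}

\begin{proof}
If all chords of a word have length~1, then the chord at position~1 determines the others, and the word is $(10)^n$ or $\rot((10)^n)$.
These words form one class $K_0$, which contains no selected word.
In every other class the codes have an entry strictly between $1$ and $2n-1$, so the least code begins with such an entry.
As the code determines the word, every class other than $K_0$ contains exactly one selected word.

Let $x$ be selected and $b=1+d_1$.
The entry $d_b=2n-d_1$ is greater than~1, so it is at least $d_1$.
Hence the chord $\{1,b\}$ has length $b-1$.
Passing to the partner replaces the chords $\{1,b\}$ and $\{2,3\}$ by $\{3,b\}$ and $\{1,2\}$, and therefore
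\begin{equation}\label{eq:potential}
\lambda(\varphi(x))=\lambda(x)-2 .
\end{equation}

List the selected words as $x_1,\dots,x_m$ by non-decreasing value of $\lambda$, and let $K_i$ be the class of $x_i$.
By~\eqref{eq:potential} we have $\varphi(x_i)\in K_0\cup\dots\cup K_{i-1}$.
Let $\tau_i$ be the transposition of $x_i$ and $\varphi(x_i)$.
Composing a permutation with a transposition of two elements from different orbits merges these two orbits and preserves all others.
By induction on $i$, the orbits of $\tau_i\circ\dots\circ\tau_1\circ\rot$ are thus
\[
K_0\cup\dots\cup K_i,\quad K_{i+1},\quad\dots,\quad K_m .
\]
Since $\varphi=\tau_m\circ\dots\circ\tau_1$, the case $i=m$ proves the lemma.
\end{proof}

By Lemma~\ref{lem:walks} and Section~\ref{sec:walks}, the walks $P'(x)$, $x\in D_n$, together visit every vertex of $G_n$ exactly once.
Moreover, $P'(x)$ ends at $\rot(x)0$, which is the starting vertex of $P'(\varphi(\rot(x)))$ because $\varphi$ is an involution.
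By Lemma~\ref{lem:cyclic}, the walks therefore link up to a single Hamilton cycle $C_n$, which depends only on $n$.
By~\eqref{eq:locate} and Lemma~\ref{lem:walks}, steps H1 and H2 find $x$ and $k$ such that $a$ is visited in step $k$ of $P'(x)$.
Steps H3--H5 then follow $C_n$ from $a$.

\section{Running time and space requirements}\label{sec:time}

\subsection{Running time}

Matching brackets with a stack gives the chords and the code of $x\in D_n$ in time $\cO(n)$.
From these we obtain $\sigma(x)$ by~\eqref{eq:sigma}, and any word $\rot^{s}(x)$ by shifting the chords, again in time $\cO(n)$.
The representation in step H1 is found in time $\cO(n)$ by minimizing the function $h$ of Section~\ref{sec:prelim}.

To decide whether $x$ is selected, we check that $1<d_1<2n-1$ and run the following test.
\begin{quote}
Set $t:=1$.
While $t<2n$, search for the least $p\in\{1,\dots,2n\}$ with $d_{t+p}\ne d_p$.
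If there is none, answer \emph{yes}.
If $d_{t+p}\prec d_p$, answer \emph{no}.
Otherwise set $t:=t+p$ and continue.
If the loop ends without an answer, answer \emph{yes}.
\end{quote}
To see that this is correct, write $e_t:=(d_{t+1},\dots,d_{t+2n})$, so $e_0=d(x)$.
The answer \emph{no} is given only if $e_t\prec e_0$.
The loop maintains the invariant that none of $e_1,\dots,e_{t-1}$ is least among the shifts.
Indeed, when $t$ is increased by $p$, we have $e_j\prec e_{t+j}$ for $0\le j<p$, as these two sequences first differ in the entries $d_p\prec d_{t+p}$.
The answer \emph{yes} is given only if $e_t=e_0$ or $t\ge2n$.
In both cases every shift occurs among $e_0,\dots,e_{t-1}$, so $e_0$ is least by the invariant.

Each pass of the loop other than the last compares as many pairs of entries as it adds to $t$, and the last pass compares at most $2n$ pairs.
So the test compares at most $4n$ pairs in total.

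Computing $\varphi(x)$ or $\sigma'(x)$ needs at most two such tests: one for $x$ and, if $x$ begins with $101$, one for the word obtained by exchanging its second and third bits.
Hence each of the steps H1, H2, H3 and H5 takes time $\cO(n)$, while H4 takes constant time per reported vertex.
Every execution of H4 except possibly the first and the last reports $4n+2$ vertices.
The total time is therefore
\[
\cO\Big(\ell+n\Big(2+\frac{\ell}{4n+2}\Big)\Big)=\cO(\ell+n).
\]

\subsection{Space requirements}

The algorithm keeps a constant number of counters and of arrays with at most $4n+2$ entries, so it uses space $\cO(n)$.
This completes the proof of Theorem~\ref{thm:algo}.

\end{document}
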